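\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{figure}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Filt}{\mathcal{F}}
\newcommand{\corr}{\mathsf{d}}
\DeclareMathOperator{\Int}{Int}

\title{Cuspidal curves and band moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bounds, due to Bodn\'ar, Celoria and Golla and to Borodzik, Hedden and Livingston, on the gap function of a cuspidal plane curve of arbitrary genus. We cut the curve into a disc and a sequence of genus-one pieces, and we control each piece by moving four markings in a grid diagram. We also show that the lower bound follows from Clifford's theorem.
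\end{abstract}

\maketitle

\section{Introduction}

A singular point of a complex plane curve is a \emph{cusp} if only one branch passes through it, so that its link is a knot. A curve in $\CP^2$ is \emph{cuspidal} if it has no other kind of singularity.

Borodzik and Livingston~\cite{BL} used Heegaard Floer homology to compute certain values of the gap function of a rational cuspidal curve; for one cusp, these values had been predicted in~\cite{FLMN}. The extension to arbitrary genus is due to Bodn\'ar, Celoria and Golla~\cite[Theorem 1.1]{BCG} and, independently, to Borodzik, Hedden and Livingston~\cite[Theorem 1]{BHL}.

\begin{thm}\label{thm:main}
Let $C\subset\CP^2$ be a curve of degree $d$ and genus $g$ whose only singular point is a cusp with gap function $I$. If $j$ and $k$ are integers with $-1\le j\le d-2$ and $0\le k\le g$, then
\[
k-g \le I_{jd+1-2k} - \frac{(d-j-2)(d-j-1)}2 \le k.
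\]
\end{thm}

The purpose of this note is to give a simpler proof. It applies equally to curves with several cusps (Theorem~\ref{t:morecusps}).

Both original proofs study the boundary of a regular neighbourhood of $C$, a 3-manifold with $b_1=2g$. They need the refined correction terms defined by the action of $H_1$ on Floer homology, and they compute these from the knot Floer complex of the Borromean knot in $\#^{2g}S^1\times S^2$, together with its $H_1$-action. The later generalisation by Borodzik, Liu and Zemke~\cite{BLZ} also relies on this action.

We never leave the setting of knots in $S^3$ and rational homology spheres. The proof has three steps.
\begin{itemize}
\item A concordance and $g$ pairs of band moves turn the link of the cusp into a knot that bounds a \emph{disc} of degree $d$ in the punctured $\CP^2$.
\item The argument for rational curves applies to this knot, and computes some of its invariants $V_s$.
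\item A pair of band moves can be performed without changing the grid complex at all: only the Alexander filtration moves, and by at most one.
\end{itemize}
The last step gives one inequality, and the symmetry of $V_s$ turns it into a second. The parameter $k$ records how many times each of the two is used.

\begin{rmk}\label{r:credit}
The second step is the argument of~\cite{BL}. The grid move in the third step is the saddle move with which Sarkar~\cite{Sarkar} reproved the genus bound for $\tau$. Cavallo~\cite{Cav1,Cav2} has applied it to other concordance invariants, also by splitting cobordisms into genus-one pieces. Genus bounds for $V_s$ go back to Rasmussen~\cite{Ras}. The form we need is essentially~\cite[Lemma 5.1]{BCG2}, which is proved there using the Borromean computation of~\cite{BCG,BHL}; Zemke~\cite{Zemke} obtained Rasmussen's bound from his link cobordism maps. We use none of these results. Our contribution is to reduce Theorem~\ref{thm:main} to the case of a disc, and to observe that this reduction needs only an inclusion of subcomplexes.
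\end{rmk}

For $k=0$, the lower bound in Theorem~\ref{thm:main} follows from B\'ezout's theorem~\cite[Proposition 2]{FLMN}. The introduction of~\cite{BHL} asks whether algebraic geometry can prove it for other values of $k$. We show that it can, for all $k$ (Proposition~\ref{p:clifford}). This is not needed for the proof of Theorem~\ref{thm:main}.

\subsection*{Organisation of the paper}
Section~\ref{s:curves} fixes notation. The first step is carried out in Section~\ref{s:top} and the other two in Section~\ref{s:HF}; they are combined in Section~\ref{s:proof}. Section~\ref{s:clifford} contains the algebraic proof of the lower bound.

\section{Plane curves}\label{s:curves}

We refer to~\cite{Wall} for the facts in this section. The \emph{semigroup} $\Gamma$ of a cusp is the set of finite orders of vanishing of holomorphic germs along its branch. It omits a finite number $\delta$ of positive integers. For $m\in\Z$, the \emph{gap function} and the \emph{counting function} are
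\[
I_m=\#\{x\in\Z\setminus\Gamma : x\ge m\},\qquad R_m=\#\{x\in\Gamma : x<m\}=m-\delta+I_m.
\]
For each integer $x$, exactly one of $x$ and $2\delta-1-x$ lies in $\Gamma$. Pairing off the integers in $[\delta-s,\delta+s)$ in this way gives
\begin{equation}\label{e:symI}
I_{\delta-s}=I_{\delta+s}+s.
\end{equation}
A cuspidal curve of degree $d$ is irreducible, and is homeomorphic to a closed connected surface whose genus $g$ satisfies
\begin{equation}\label{e:genus}
g+\delta=\frac{(d-1)(d-2)}2.
\end{equation}
When there are several cusps, $\delta$ stands for the sum of their $\delta$-invariants.

\section{Topology}\label{s:top}

Let $B\subset\CP^2$ be a smooth 4-ball, and identify its oriented boundary with $S^3$. We say that a knot $K\subset S^3$ \emph{bounds in genus $g$ and degree $d$} if it is the boundary of a smooth, compact, connected, oriented surface of genus $g$, properly embedded in $\CP^2\setminus\Int B$, which represents $d$ times the class of a line in $H_2(\CP^2,B)\cong H_2(\CP^2)$. All such balls are ambiently isotopic, so the choice of $B$ does not matter.

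Two knots differ by a \emph{double band move} if one is obtained from the other by surgery along two disjoint bands, both compatible with the orientation. This relation is symmetric, since a band move is undone along the same band.

\begin{lemma}\label{l:cut}
If $K$ bounds in genus $g$ and degree $d$, there are knots $J_0,\dots,J_g$ such that $J_0$ is concordant to $K$, consecutive knots differ by a double band move, and $J_g$ bounds in genus $0$ and degree $d$.
\end{lemma}

\begin{proof}
Let $F$ be the surface. We may assume that $B$ is a round ball in $\C^2$ and that $F$ is transverse to the line at infinity. Outside a large concentric ball, $F$ is then a union of discs. In the shell between the two spheres, isotope $F$ into the usual normal form with respect to the radius: first all minima, then all saddles at a single level, then all maxima. (See the proof of~\cite[Lemma 2.1]{Sarkar}, which applies unchanged to cobordisms of links.) Just below the saddles we see $K$ and an unlink, with disjoint bands attached; above the saddles, $F$ consists of discs. By moving the saddles to different levels, we can attach the bands in any order.

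Since $F$ is connected, some of the bands join $K$ and the components of the unlink in the pattern of a tree. Attach these first. The result is a knot $J_0$, and the part of $F$ below it is a concordance from $K$.

Suppose we have reached a knot $J_r$ such that the part $F_r$ of $F$ above it has genus $g-r>0$. The surface $F_r$ consists of a collar of $J_r$, the unused bands, and capping discs. The feet of two unused bands must alternate along $J_r$: otherwise the collar and the bands would form a planar surface, and $F_r$ would be a disc. Attach these two bands next. The first splits $J_r$ into two circles and the second joins them again, so we reach a knot $J_{r+1}$, and $F_{r+1}$ has genus $g-r-1$.

In the end $F_g$ is a disc. It has degree $d$, because it agrees with $F$ near the line at infinity.
\end{proof}

\section{Heegaard Floer homology}\label{s:HF}

Let $\F=\Z/2\Z$. The knot Floer complex $CFK^-(K)$ of a knot $K\subset S^3$ has homology $\F[U]$, graded so that $U^v$ has degree $-2v$, and it carries the Alexander filtration by subcomplexes $\Filt_s$, $s\in\Z$~\cite{OSKI}. The integer $V_s(K)$ is defined by requiring that $-2V_s(K)$ be the highest degree in which the inclusion of $\Filt_s$ is nonzero on homology. We write $\corr$ for the correction term of a spin$^c$ rational homology sphere, and we use the following standard facts.

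\begin{enumerate}
\item[(F1)] Each $V_s$ is a concordance invariant, and $V_{-s}=V_s+s$ (see~\cite{Ras,NW}; the identity comes from exchanging the two filtrations on $CFK^\infty$).

\item[(F2)] Let $n\ge1$, let $X$ be the trace of $n$-surgery along $K$, and let $\sigma$ generate $H_2(X)$. If a spin$^c$ structure $\s$ on $X$ has $\langle c_1(\s),\sigma\rangle=n-2s$ with $0\le s\le n/2$, then
\[
\corr(\partial X,\s|_{\partial X})=\frac{(n-2s)^2-n}{4n}-2V_s(K).
\]
This is~\cite[Proposition 1.6]{NW}; it does not require $n$ to be large.

\item[(F3)] The correction term vanishes on the boundary of a spin$^c$ rational homology ball~\cite[Proposition 9.9]{OSAG}.

\item[(F4)] If $K$ is the link of a cusp, then $V_s(K)=I_{s+\delta}$~\cite[Propositions 4.4 and 4.6]{BL}. By~\eqref{e:symI} and (F1), the case $s\ge0$ implies the formula for all $s\in\Z$.
\end{enumerate}

We first treat discs. For a fixed degree $d\ge1$, put
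\[
s_i=\frac{d(d-2i-1)}2,\qquad 0\le i\le d-1.
\]

\begin{lemma}\label{l:disc}
If $J$ bounds in genus $0$ and degree $d$, then $V_{s_i}(J)=i(i+1)/2$.
\end{lemma}

\begin{proof}
The union $X$ of $B$ and a tubular neighbourhood of the disc is the trace of a surgery along $J$. A generator $\sigma$ of $H_2(X)$ maps to $d$ times the class of a line, so the framing is $d^2$. Moreover, $H_*(\CP^2,X;\Q)$ is concentrated in degree $4$; by excision and duality, $\CP^2\setminus\Int X$ is a rational homology ball.

Suppose that $2i+1\le d$, and take the spin$^c$ structure on $\CP^2$ whose first Chern class evaluates to $2i+1$ on a line. This class evaluates to $(2i+1)d=d^2-2s_i$ on $\sigma$, so (F2) and (F3) give
\[
0=\frac{(2i+1)^2-1}4-2V_{s_i}(J),
\]
as claimed. If $2i+1>d$, the case just proved applies to $i'=d-1-i$. Since $s_i=-s_{i'}$, (F1) gives $V_{s_i}(J)=i'(i'+1)/2+s_{i'}=i(i+1)/2$.
\end{proof}

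The genus is accounted for by the next statement.

\begin{prop}\label{p:band}
If the knots $J$ and $J'$ differ by a double band move, then for every $s\in\Z$
\begin{align}
V_{s+1}(J')&\le V_s(J),\label{e:up}\\
V_{s-1}(J')&\le V_s(J)+1.\label{e:down}
\end{align}
\end{prop}

Before the proof we recall the grid model of $CFK^-$~\cite{MOS}, in the form given in~\cite{MOST}. A grid diagram of size $n$ consists of two sets $\OO$ and $\XX$ of markings at the centres of the unit squares of $[0,n]^2$, each with one marking in every row and column. The knot runs horizontally from $\OO$ to $\XX$ and vertically from $\XX$ to $\OO$, with the vertical segments as overpasses. A \emph{state} $\x$ is a set of $n$ lattice points in $[0,n)^2$, no two on the same horizontal or vertical line.

The grid complex is freely generated over $\F[U_1,\dots,U_n]$ by the states. All we need to know about its differential and its grading is that \emph{they depend only on $\OO$}. The set $\XX$ enters only through the filtration, as follows. Call a pair of points \emph{increasing} if one is strictly above and strictly to the right of the other. Let $N(P)$ count the increasing pairs in a set $P$, and $N(P,Q)$ those with one point in $P$ and one in $Q$. Define $A$ by
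\begin{equation}\label{e:A}
2A(\x)=N(\x,\XX)-N(\XX)-N(\x,\OO)+N(\OO)-(n-1),
\end{equation}
and let $\Filt_s$ be spanned by the elements $U_1^{a_1}\cdots U_n^{a_n}\x$ with $A(\x)-\sum a_r\le s$. The resulting graded, filtered complex is filtered homotopy equivalent to $CFK^-$ of the knot~\cite[Proposition 2.3 and Section 3]{MOS}, and so it computes $V_s$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[gray] (0,0) grid (2,2);
\draw[thick,->] (-1,1.5)--(0.5,1.5)--(0.5,3);
\draw[thick,->] (-1,0.5)--(1.5,0.5)--(1.5,3);
\node[fill=white,inner sep=1pt] at (0.5,1.5) {$X$};
\node[fill=white,inner sep=1pt] at (1.5,0.5) {$X$};
\fill (1,1) circle (2pt);
\draw[->] (3,1)--(4.5,1);
\begin{scope}[xshift=6.5cm]
\draw[gray] (0,0) grid (2,2);
\draw[thick] (-1,1.5)--(0.35,1.5);
\draw[thick,->] (0.65,1.5)--(1.5,1.5)--(1.5,3);
\draw[thick,->] (-1,0.5)--(0.5,0.5)--(0.5,3);
\node[fill=white,inner sep=1pt] at (0.5,0.5) {$X$};
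\node[fill=white,inner sep=1pt] at (1.5,1.5) {$X$};
\fill (1,1) circle (2pt);
\end{scope}
\end{tikzpicture}
\caption{A switch. The dot is the centre $c$ of the block.}\label{f:switch}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{p:band}]
A \emph{switch} moves two markings of $\XX$ from the upper-left and lower-right squares of a $2\times2$ block to the other two squares, as in Figure~\ref{f:switch}. It inserts a crossing between two parallel arcs, which is an oriented band move along a half-twisted band.

All oriented band moves look alike in a ball around the band, and any two pairs of disjoint balls in $S^3$ are isotopic. Hence $J$ has a planar diagram in which both of our band moves insert such a crossing. Approximate this diagram by horizontal and vertical segments, in such a way that at each of the two sites the arcs turn next to each other as on the left of Figure~\ref{f:switch}. We obtain a grid diagram for $J$ which two switches turn into a grid diagram for $J'$.

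We claim that a switch changes~\eqref{e:A} by $\pm1$. Let $c$ be the centre of the block, and let $q$ be a lattice point other than $c$, or a marking of $\XX$ outside the block. If $q$ is not at the height of $c$, then it is above or below both markings of the block, and whether it forms an increasing pair with one of them depends only on the column of that marking. Each column of the block has one marking before and after the switch, so the number of such pairs does not change. If $q$ is at the height of $c$, the same argument works with rows. Thus the only changes are that the two markings come to form an increasing pair with each other, and each of them with $c$. So $2A(\x)$ changes by $+1$ if $c\in\x$, and by $-1$ otherwise.

After two switches, the functions $A$ and $A'$ of the two diagrams satisfy $|A-A'|\le1$. We have not moved $\OO$, so they filter the \emph{same} graded complex, and $\Filt_s\subset\Filt'_{s+1}$. Every homology class represented in $\Filt_s$ is therefore represented in $\Filt'_{s+1}$, which proves~\eqref{e:up}. Applying~\eqref{e:up} with $-s$ in place of $s$, and using (F1) twice, we get
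\[
V_{s-1}(J')=V_{1-s}(J')+1-s\le V_{-s}(J)+1-s=V_s(J)+1.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

\begin{prop}\label{p:smooth}
If $K$ bounds in genus $g$ and degree $d\ge1$, then for $0\le i\le d-1$ and $0\le k\le g$ we have
\[
k-g\le V_{s_i+g-2k}(K)-\frac{i(i+1)}2\le k.
\]
\end{prop}

\begin{proof}
Take $J_0,\dots,J_g$ as in Lemma~\ref{l:cut}, and put $t=s_i+g-2k$. Going from $J_g$ to $J_0$, use~\eqref{e:up} in $g-k$ of the steps and~\eqref{e:down} in the other $k$. This gives
\[
V_t(J_0)\le V_{s_i}(J_g)+k.
\]
Going from $J_0$ to $J_g$, use~\eqref{e:up} in $k$ of the steps and~\eqref{e:down} in the other $g-k$. This gives
\[
V_{s_i}(J_g)\le V_t(J_0)+g-k.
\]
Finally, $V_t(J_0)=V_t(K)$ by (F1), and $V_{s_i}(J_g)=i(i+1)/2$ by Lemma~\ref{l:disc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be a small ball around the cusp. The surface $C\setminus\Int B$ shows that the link $K$ of the cusp bounds in genus $g$ and degree $d$. Put $i=d-j-2$, so that $0\le i\le d-1$. By~\eqref{e:genus},
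\[
s_i+g+\delta=\frac{d(d-2i-1)+(d-1)(d-2)}2=jd+1.
\]
Hence $V_{s_i+g-2k}(K)=I_{jd+1-2k}$ by (F4), and Proposition~\ref{p:smooth} is the desired inequality.
\end{proof}

The version for several cusps, also from~\cite{BCG,BHL}, follows in the same way.

\begin{thm}\label{t:morecusps}
Let $C$ be a cuspidal curve of degree $d$ and genus $g$, whose cusps have gap functions $I^1,\dots,I^n$. Then the inequalities of Theorem~\ref{thm:main} hold for
\[
I_m=\min_{m_1+\dots+m_n=m}\left(I^1_{m_1}+\dots+I^n_{m_n}\right).
\]
\end{thm}

\begin{proof}
Join small balls around the cusps by neighbourhoods of $n-1$ disjoint arcs in $C$, to form a single ball. This shows that the connected sum $K$ of the links bounds in genus $g$ and degree $d$. By~\cite[Proposition 5.6]{BL} we again have $V_s(K)=I_{s+\delta}$, and we conclude as above.
\end{proof}

\section{The lower bound and Clifford's theorem}\label{s:clifford}

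For a curve with one cusp and $m=jd+1-2k$, the identity $R_m=m-\delta+I_m$ and~\eqref{e:genus} give
\[
I_m-\frac{(d-j-2)(d-j-1)}2=R_m-\frac{(j+1)(j+2)}2+2k-g.
\]
The lower bound in Theorem~\ref{thm:main} is therefore trivial for $j=-1$, and for $j\ge0$ it is the case $n=1$ of the following statement. The proof is the dimension count of~\cite[Proposition 2]{FLMN}, with Clifford's theorem in place of B\'ezout's.

\begin{prop}\label{p:clifford}
Let $C$ be an irreducible plane curve of degree $d$ and geometric genus $g$, and let $p_1,\dots,p_n$ be cusps of $C$ with counting functions $R^1,\dots,R^n$. If $0\le j\le d-2$, $0\le k\le g$ and $m_1+\dots+m_n=jd+1-2k$, then
\[
R^1_{m_1}+\dots+R^n_{m_n}\ge\frac{(j+1)(j+2)}2-k.
\]
\end{prop}

\begin{proof}
Let $\nu\colon\widetilde C\to C$ be the normalisation, and let $q_a$ be the point over $p_a$. Since $j<d$, the forms of degree $j$ embed in $H^0(\widetilde C,\nu^*\mathcal O(j))$ as a subspace of dimension $(j+1)(j+2)/2$. The order of a form at $q_a$ lies in the semigroup of $p_a$, so vanishing there to order at least $m_a$ imposes at most $R^a_{m_a}$ linear conditions.

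The forms satisfying all these conditions are sections of $L=\nu^*\mathcal O(j)(-\sum m_aq_a)$, which has degree $2k-1$. It suffices to show that $h^0(L)\le k$. This is clear if $h^0(L)=0$. If $h^1(L)=0$, Riemann--Roch gives $h^0(L)=2k-g\le k$. In the remaining case, Clifford's theorem~\cite[Theorem IV.5.4]{Hartshorne} gives $h^0(L)\le\frac12\deg L+1=k+\frac12$.
\end{proof}

We do not know an algebraic proof of the upper bound.

\begin{thebibliography}{99}

\bibitem{BCG}
J.~Bodn\'ar, D.~Celoria, and M.~Golla, \emph{Cuspidal curves and Heegaard Floer homology}, Proc. Lond. Math. Soc. \textbf{112} (2016), 512--548; arXiv:1409.3282.

\bibitem{BCG2}
\bysame, \emph{A note on cobordisms of algebraic knots}, Algebr. Geom. Topol. \textbf{17} (2017), 2543--2564.

\bibitem{BHL}
M.~Borodzik, M.~Hedden, and C.~Livingston, \emph{Plane algebraic curves of arbitrary genus via Heegaard Floer homology}, Comment. Math. Helv. \textbf{92} (2017), 215--256.

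\bibitem{BLZ}
M.~Borodzik, B.~Liu, and I.~Zemke, \emph{Heegaard Floer homology and plane curves with non-cuspidal singularities}, arXiv:2104.13709.

\bibitem{BL}
M.~Borodzik and C.~Livingston, \emph{Heegaard Floer homology and rational cuspidal curves}, Forum Math. Sigma \textbf{2} (2014), e28.

\bibitem{Cav1}
A.~Cavallo, \emph{The concordance invariant tau in link grid homology}, arXiv:1512.08778.

\bibitem{Cav2}
\bysame, \emph{Locally equivalent Floer complexes and unoriented link cobordisms}, arXiv:1911.03659.

\bibitem{FLMN}
J.~Fern\'andez de Bobadilla, I.~Luengo, A.~Melle-Hern\'andez, and A.~N\'emethi, \emph{On rational cuspidal projective plane curves}, Proc. Lond. Math. Soc. \textbf{92} (2006), 99--138.

\bibitem{Hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem{MOS}
C.~Manolescu, P.~Ozsv\'ath, and S.~Sarkar, \emph{A combinatorial description of knot Floer homology}, Ann. of Math. (2) \textbf{169} (2009), 633--660.

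\bibitem{MOST}
C.~Manolescu, P.~Ozsv\'ath, Z.~Szab\'o, and D.~Thurston, \emph{On combinatorial link Floer homology}, Geom. Topol. \textbf{11} (2007), 2339--2412.

\bibitem{NW}
Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem{OSAG}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem{OSKI}
\bysame, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem{Ras}
J.~Rasmussen, \emph{Lens space surgeries and a conjecture of Goda and Teragaito}, Geom. Topol. \textbf{8} (2004), 1013--1031.

\bibitem{Sarkar}
S.~Sarkar, \emph{Grid diagrams and the Ozsv\'ath--Szab\'o tau-invariant}, Math. Res. Lett. \textbf{18} (2011), 1239--1257.

\bibitem{Wall}
C.~T.~C. Wall, \emph{Singular points of plane curves}, London Mathematical Society Student Texts, vol.~63, Cambridge University Press, 2004.

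\bibitem{Zemke}
I.~Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. \textbf{10} (2019), 207--323.

\end{thebibliography}

\end{document}
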